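# DEGREE AND THE STABLE RANK OF BOUNDED HOLOMORPHIC FUNCTIONS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT** Let $H^\infty(D)$ be the algebra of bounded holomorphic functions on a domain $D$. Its Bass stable rank is known to be one for the disc, for finitely connected plane domains and for certain infinitely connected ones. We prove that this fails for general plane domains, even for one on which the corona theorem holds. We also construct bounded pseudoconvex domains in $\mathbb C^N$, $N\ge2$, for which the stable rank is infinite.

## 1. Introduction

Let $A$ be a commutative ring with identity. A tuple $f\in A^m$ is *unimodular* if $f\cdot a=f_1a_1+\dots+f_ma_m=1$ for some $a\in A^m$. A unimodular tuple $(f,g)\in A^m\times A$ is *reducible* if $f+hg$ is unimodular for some $h\in A^m$. The *Bass stable rank* $\operatorname{sr}A$ is the least $m\ge1$ for which all unimodular $(m+1)$-tuples are reducible, and is $\infty$ if there is no such $m$. Thus $\operatorname{sr}A=1$ means that for every unimodular pair $(f,g)$ one of the perturbations $f+hg$ is invertible.

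Let $D\subset\mathbb C^N$ be a domain. A unimodular tuple $f$ in $H^\infty(D)$ satisfies $\inf_D|f|>0$. One says that *the corona theorem holds on $D$* if the converse is true. For the unit disc $\Delta$ this is Carleson's theorem [C]. Treil [Tr] strengthened it by proving that $\operatorname{sr}H^\infty(\Delta)=1$. The problem considered here is whether Treil's theorem extends to all plane domains.

Globevnik [G] tests a continuous map on the boundary of a domain for holomorphic extendibility by looking at the degrees of all its holomorphic perturbations. Similarly, we look at the degrees of the perturbations $f+hg$. We arrange that all of them have degree one on a certain approximate sphere. The domain is chosen so that every bounded holomorphic map which is bounded away from zero has degree zero there. This gives a negative answer to the problem. With spheres of all dimensions, the same argument shows that in several variables the stable rank need not be finite.

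## 2. The main results

**THEOREM 2.1** *There is a domain $\Omega\subset\mathbb C$, obtained from $\Delta$ by removing the origin and a sequence of pairwise disjoint closed discs converging to the origin, with the following properties.*

*(a) There is a unimodular pair $(f,g)$ in $H^\infty(\Omega)$ such that $f+hg$ is invertible for no $h\in H^\infty(\Omega)$. Hence $\operatorname{sr}H^\infty(\Omega)\ge2$.*

*(b) The corona theorem holds on $\Omega$.*

**THEOREM 2.2** *For every $N\ge2$ there is a bounded pseudoconvex domain $D\subset\mathbb C^N$ with $\operatorname{sr}H^\infty(D)=\infty$.*

The earlier results in the plane all give stable rank one. Jones, Marshall and Wolff [JMW] and Corach and Suárez [CS] obtained this value for the disc algebra, and Treil for $H^\infty(\Delta)$. Closest to Theorem 2.1 is the work of Tolokonnikov [To]. He extended Treil's theorem to finitely connected Riemann surfaces and to a class of infinitely connected plane domains studied by Behrens [B]. As far as we know, the case of a general plane domain has remained open since then. In several variables, the algebra of *all* holomorphic functions on a Stein manifold of dimension $N$ has stable rank $[N/2]+1$ [Br], so Theorem 2.2 is an effect of boundedness.

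Several devices in the proofs are classical. Degree as an obstruction to reducibility in rings of continuous functions goes back to Vaserstein [Va]. That many small holes can act like a solid set is familiar from rational approximation [Vi]. The decomposition into principal parts is used as in [Z] and [B], and the last step in the proof of Theorem 2.1(b) is Hörmander's Koszul argument [H].

## 3. The degree of the perturbations of a special map

Fix $m\ge1$ and let $S=\{x\in\mathbb C^m:|x|=1/2\}$. Choose a smooth map $\varphi:\mathbb C^m\to\mathbb C^m$ with $\varphi(x)=x$ for $|x|\le3/4$ and $\varphi(x)=0$ for $|x|\ge1$. Choose a smooth real function $\psi$ that vanishes exactly on $S$ and equals $1$ for $|x|\ge1$. Put
$$\alpha=\frac{\overline\varphi}{|\varphi|^2+\psi^2},\qquad \beta=\frac{\psi}{|\varphi|^2+\psi^2},$$
so that
$$\varphi\cdot\alpha+\psi\beta=1. \tag{3.1}$$
We call the $2m+2$ functions $\varphi_j,\alpha_j,\psi,\beta$ the *model functions* in dimension $m$. Each model function $\theta$ has a constant value $\theta_\infty$ on $\{|x|\ge1\}$. This value is $0$ for $\varphi_j,\alpha_j$ and $1$ for $\psi,\beta$.

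A *grid* in a closed cube in $\mathbb R^{2m}=\mathbb C^m$ is the set of vertices of a subdivision into congruent cubes. Its *mesh* is the side length of the small cubes. Two vertices are *neighbours* if they are the endpoints of an edge of a small cube.

**PROPOSITION 3.1** *Let $D\subset\mathbb C^N$ be a domain. Let $V_k$ be grids in cubes $I_k\subset\mathbb C^m$ containing $S$, with meshes tending to $0$. Let $\pi_k:V_k\to D$ be maps such that for every $F\in H^\infty(D)$*
$$\max\{|F(\pi_k(u))-F(\pi_k(v))|:\ u,v\in V_k\text{ neighbours}\}\to0\quad(k\to\infty). \tag{3.2}$$
*Suppose that $f\in H^\infty(D)^m$ and $g\in H^\infty(D)$ satisfy*
$$\max_{V_k}\big(|f\circ\pi_k-\varphi|+|g\circ\pi_k-\psi|\big)\to0\quad(k\to\infty). \tag{3.3}$$
*Then $\inf_D|f+hg|=0$ for every $h\in H^\infty(D)^m$.*

**Proof.** Suppose that $F=f+hg$ satisfies $|F|\ge\delta>0$ on $D$. Extend $F\circ\pi_k$ to a continuous map $F_k:I_k\to\mathbb C^m$ by multilinear interpolation on the small cubes. On each small cube, the values of $F_k$ are convex combinations of its values at the vertices, and any two vertices are joined by at most $2m$ edges. Hence (3.2) gives
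$$F_k(x)=F(\pi_k(v))+o(1), \tag{3.4}$$
uniformly for $x\in I_k$ and $v$ a vertex of a small cube containing $x$. For large $k$, therefore, $F_k$ has no zero on $I_k$, and so $\deg(F_k|S)=0$.

Now let $x\in S$ and let $v$ be as in (3.4). By (3.3), $f(\pi_k(v))=x+o(1)$ and $g(\pi_k(v))=o(1)$. Since $h$ is bounded, $F_k(x)=x+o(1)$ uniformly on $S$. Thus $\deg(F_k|S)=1$ for large $k$, a contradiction. $\square$

## 4. Proofs of Theorems 2.1 and 2.2

We begin by defining $\Omega$. Write $\Delta(a,r)$ for the open disc with centre $a$ and radius $r$. Let $\kappa$ be a large positive integer, to be fixed later. For $k\ge1$ put
$$c_k=2^{-k},\qquad \rho_k=4^{-k-2},\qquad n_k=2^{k+3}\kappa,\qquad d_k=\frac{\rho_k}{n_k},\qquad r_k=\frac{\kappa\rho_k}{n_k^2},$$
and let
$$\Lambda_k=\{c_k+d_k(j+ij'):\ j,j'\in\mathbb Z,\ |j|,|j'|\le n_k\}.$$
The closed discs $\overline{\Delta(a,r_k)}$, $a\in\Lambda_k$, are the *holes*. Since $r_k/d_k=2^{-k-3}$, they are pairwise disjoint. They lie in $\Delta(c_k,2\rho_k)$, which is contained in $U_k=\Delta(c_k,c_k/4)$. The discs $U_k$ are pairwise disjoint and lie in $\Delta\setminus\{0\}$. Let $\Omega$ be $\Delta$ with the origin and all the holes removed.

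Until the proof of Theorem 2.1, $C$ denotes absolute constants. At most one $a\in\Lambda_k$ satisfies $|z-a|<d_k/2$. For the other points $a$, compare $1/|z-a|$ with the mean of $1/|z-\zeta|$ over the square of side $d_k$ centred at $a$. This gives
$$\sum_{a\in\Lambda_k,\ d_k/2\le|z-a|\le s}\frac{r_k}{|z-a|}\le\frac{Cr_ks}{d_k^2}=\frac{C\kappa s}{\rho_k}\qquad(z\in\mathbb C,\ s>0). \tag{4.1}$$
Put
$$\sigma_k(z)=\sum_{a\in\Lambda_k}\min\Big(1,\frac{r_k}{|z-a|}\Big),\qquad \tau_k(z)=\min\Big(1,\frac{\rho_k}{|z-c_k|}\Big).$$
Then
$$\sigma_k\le C\kappa\tau_k,\qquad \tau_k\le2^{-k-2}\ \text{ outside }U_k,\qquad \sum_k\tau_k\le2. \tag{4.2}$$
Only the first inequality needs comment. For $|z-c_k|\le4\rho_k$ it follows from (4.1) with $s=6\rho_k$. For other $z$, each of the $(2n_k+1)^2$ terms is at most $2r_k/|z-c_k|$.

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $0$ on $[0,1/2]$ and $1$ on $[1,\infty)$. The first lemma says that bounded holomorphic functions vary slowly except very near the holes.

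**LEMMA 4.1** *Let $F\in H^\infty(\Omega)^p$ and $\varepsilon>0$. There is $M\ge2$ such that for every sufficiently large $l$ there is a smooth map $\tilde F:\mathbb C\setminus\{0\}\to\mathbb C^p$ with the following properties.*

*(i) $\tilde F$ is constant outside $\bigcup_{k\ge l}\Delta(c_k,M\rho_k)$, and $|\nabla\tilde F|\le M/\rho_k$ on $\Delta(c_k,M\rho_k)$ for $k\ge l$.*

*(ii) $|F-\tilde F|<\varepsilon$ on the set*
$$Z=\{z\in\Omega:\ |z|<3c_l/2,\ \ \operatorname{dist}(z,\Lambda_k)>Mr_k\text{ for all }k\ge l\}.$$

**Proof.** We may assume that $|F|\le1$. For $a\in\Lambda_k$ let $P_a$ be the principal part of the Laurent series of $F$ on $\{r_k<|z-a|<d_k/2\}$. Cauchy's formula on the circle $|z-a|=4r_k$ bounds the regular part by $2$ on $\Delta(a,2r_k)$. So $|P_a|\le3$ near the hole. The Schwarz lemma at infinity and Cauchy's estimate give
$$|P_a(z)|\le\frac{3r_k}{|z-a|}\quad(|z-a|>r_k),\qquad |P_a'(z)|\le\frac{12r_k}{|z-a|^2}\quad(|z-a|>2r_k). \tag{4.3}$$

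Put $S_k=\sum_{a\in\Lambda_k}P_a$. Then $|S_k|\le3\sigma_k$ outside the holes centred on $\Lambda_k$. By (4.2), $\sum S_k$ converges locally uniformly on $\Omega$ to a bounded map. The bounded map $F-\sum S_k$ extends holomorphically across every hole, and stays bounded by the maximum principle. Hence it extends to a holomorphic map $F_0$ on $\Delta$.

Put $F^*=F_0(0)+\sum S_k(0)$. Each $S_k$ is continuous at $0$, and $|S_k|\le C\kappa2^{-k}$ outside $U_k$. By dominated convergence, as $z\to0$ in $\Omega$,
$$F(z)=\begin{cases}F^*+S_k(z)+o(1)&\text{if }z\in U_k,\\ F^*+o(1)&\text{if $z$ lies in no }U_k.\end{cases} \tag{4.4}$$

Let $0<t<1$. For $k$ so large that $t\rho_k>4r_k$, the map
$$E_k(z)=\sum_{a\in\Lambda_k}\chi\Big(\frac{|z-a|}{t\rho_k}\Big)P_a(z)$$
is smooth on $\mathbb C$. By (4.2) and (4.3),
$$|E_k|\le C\kappa\tau_k,\qquad |\nabla E_k|\le\frac{Cn_k^2r_k}{(t\rho_k)^2}=\frac{C\kappa}{t^2\rho_k}.$$
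If $z\in\Omega$ and $\operatorname{dist}(z,\Lambda_k)>Mr_k$, then (4.1) with $s=t\rho_k$ gives
$$|S_k(z)-E_k(z)|\le\frac3M+C\kappa t.$$
Here the first term accounts for a possible point $a$ with $|z-a|<d_k/2$.

Take $l$ so large that $t\rho_k>4r_k$ and $\Delta(c_k,M\rho_k)\subset U_k$ for $k\ge l$, and put
$$\tilde F(z)=F^*+\sum_{k\ge l}\Big(1-\chi\Big(\frac{|z-c_k|}{M\rho_k}\Big)\Big)E_k(z).$$
The cutoff changes $E_k$ by at most $C\kappa/M$. By (4.4),
$$|F-\tilde F|\le C\kappa(t+1/M)+o(1)\quad\text{on }Z,$$
where $o(1)$ tends to zero as $l\to\infty$. Also $|\nabla\tilde F|\le C\kappa t^{-2}/\rho_k$ on $\Delta(c_k,M\rho_k)$. To obtain (i) and (ii), choose first $t$ small, then $M$ large, and then $l$ large. $\square$

The second lemma says that the holes are nevertheless large enough for a given smooth function to be approximated by bounded holomorphic ones.

**LEMMA 4.2** *Let $\theta$ be a smooth function on $\mathbb C$ with a constant value $\theta_\infty$ on $\{|x|\ge1\}$. Put*
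$$\theta_k(z)=\theta\Big(\frac{z-c_k}{\rho_k}\Big)-\theta_\infty,\qquad \theta^\sharp=\theta_\infty+\sum_k\theta_k.$$
*There is $T\theta\in H^\infty(\Omega)$ such that*
$$|T\theta-\theta^\sharp|\le C_\theta\frac{1+\log\kappa}{\kappa}\quad\text{on }\Omega, \tag{4.5}$$
*where $C_\theta$ depends only on $\theta$, and*
$$\sup\{|T\theta(z)-\theta^\sharp(z)|:\ z\in U_k,\ \operatorname{dist}(z,\Lambda_k)\ge d_k/2\}\to0\quad(k\to\infty). \tag{4.6}$$

**Proof.** Fix $k$. Write $n=n_k$, $x=(z-c_k)/\rho_k$ and $x_a=(a-c_k)/\rho_k$ for $a\in\Lambda_k$. By the Cauchy–Pompeiu formula,
$$\theta_k(z)=\frac1\pi\int\frac{\bar\partial\theta(\xi)}{x-\xi}\,dA(\xi).$$
The squares of side $1/n$ centred at the points $x_a$ cover the support of $\bar\partial\theta$. The corresponding Riemann sum is the rational function
$$R_k(z)=\frac1{\pi n^2}\sum_{a\in\Lambda_k}\frac{\bar\partial\theta(x_a)}{x-x_a}=\frac1{\pi\kappa}\sum_{a\in\Lambda_k}\bar\partial\theta(x_a)\frac{r_k}{z-a}.$$

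We estimate $e_k=R_k-\theta_k$. There is a bounded number of squares with $|x-x_a|<2/n$. They contribute at most $C_\theta/n$ to the integral and at most $C_\theta r_k/(\kappa\operatorname{dist}(z,\Lambda_k))$ to the sum. On any other square the gradient of the integrand is at most $C_\theta(1+|x-x_a|^{-2})$. The total error from these other squares is therefore at most
$$C_\theta n^{-3}\sum_{|x-x_a|\ge2/n}\big(1+|x-x_a|^{-2}\big)\le C_\theta\frac{\log n}{n}.$$
Thus
$$|e_k(z)|\le C_\theta\Big(\frac{r_k}{\kappa\operatorname{dist}(z,\Lambda_k)}+\frac{\log n_k}{n_k}\Big). \tag{4.7}$$

By (4.2), $|R_k|\le C_\theta\tau_k$ on $\Omega\cup\{0\}$. Hence
$$T\theta=\theta_\infty+\sum_k\big(R_k-R_k(0)\big)$$
belongs to $H^\infty(\Omega)$. Since $\theta_k(0)=0$, we have $T\theta-\theta^\sharp=\sum_k(e_k-e_k(0))$. On $\Omega\cup\{0\}$ the quotient $r_k/\operatorname{dist}(z,\Lambda_k)$ is at most $1$, and outside $U_k$ it is at most $2^{-k}$. Also $\sum_k(\log n_k)/n_k\le C(1+\log\kappa)/\kappa$. So (4.7) implies (4.5).

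For $z$ as in (4.6) we have
$$T\theta(z)-\theta^\sharp(z)=e_k(z)-R_k(0)+\sum_{j\ne k}\big(R_j(z)-R_j(0)\big).$$
The first term tends to zero by (4.7), since $r_k/d_k\to0$. The second tends to zero by (4.2), and the third by dominated convergence. All three limits are uniform in $z$. $\square$

**Proof of Theorem 2.1.** (a) Take the model functions in dimension $m=1$. By (3.1), $\varphi^\sharp\alpha^\sharp+\psi^\sharp\beta^\sharp=1$, and these four functions are bounded independently of $\kappa$. By (4.5) we can fix $\kappa$ so large that
$$|T\varphi\,T\alpha+T\psi\,T\beta-1|\le1/2\quad\text{on }\Omega.$$
Then $f=T\varphi$ and $g=T\psi$ form a unimodular pair.

Let $V_k$ be the grid consisting of the points
$$\frac{(j+\frac12)+i(j'+\frac12)}{n_k},\qquad j,j'\in\mathbb Z,\quad -n_k\le j,j'<n_k,$$
and let $\pi_k(x)=c_k+\rho_kx$. The points of $\pi_k(V_k)$ lie in $U_k$, at distance $d_k/\sqrt2$ from $\Lambda_k$. So (4.6) gives (3.3).

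To check (3.2), apply Lemma 4.1 to $F\in H^\infty(\Omega)$ and $\varepsilon>0$. For large $k$ we have $Mr_k<d_k/2$, so $\pi_k(V_k)\subset Z$. For neighbours $u,v\in V_k$ it follows that
$$|F(\pi_k(u))-F(\pi_k(v))|\le2\varepsilon+M/n_k.$$
As $\varepsilon$ was arbitrary, (3.2) holds. By Proposition 3.1, no function $f+hg$ is invertible.

(b) We use the corona theorem with bounds in the following form [C], [F]. If a bounded plane domain $X$ is bounded by finitely many disjoint circles, and $F\in H^\infty(X)^p$ satisfies $\delta\le|F|\le1$, then $F\cdot G=1$ for some $G\in H^\infty(X)^p$ with a bound depending only on $X$, $p$ and $\delta$.

Let $F\in H^\infty(\Omega)^p$ satisfy $0<\delta\le|F|\le1$. Apply Lemma 4.1 with $\varepsilon=\delta/2$, taking $l$ so large that also $4Mr_k<d_k/2$ for $k\ge l$. From now on constants may depend on $F,\kappa,M,l$, but not on $k$ or $a$. The equation $F\cdot G=1$ has three kinds of local solutions.

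First, there is a bounded holomorphic solution $G^0$ on the finitely connected domain
$$\Omega_l=\{z\in\Omega:|z|>5c_l/4\}.$$
Second, for $a\in\Lambda_k$, $k\ge l$, there is a holomorphic solution $G^a$ on the annulus $r_k<|z-a|<4Mr_k$. These annuli are all similar, so the $G^a$ can be chosen uniformly bounded. Third, on $Z$ we have $|F\cdot\overline{\tilde F}|\ge\delta^2/2$, so
$$G^*=\overline{\tilde F}\big/\big(F\cdot\overline{\tilde F}\big)$$
is a bounded smooth solution there. Since $F$ is holomorphic, $|\bar\partial G^*|\le C|\nabla\tilde F|$.

Let $\chi_0$ be a smooth function equal to $0$ for $|z|\le1.3\,c_l$ and to $1$ for $|z|\ge1.4\,c_l$. For $a\in\Lambda_k$, $k\ge l$, put $\chi_a(z)=1-\chi(|z-a|/(3Mr_k))$. These functions have pairwise disjoint supports, and the support of $1-\chi_0-\sum\chi_a$ in $\Omega$ lies in $Z$. Hence
$$G=\chi_0G^0+\sum_a\chi_aG^a+\Big(1-\chi_0-\sum_a\chi_a\Big)G^*$$
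is smooth and bounded on $\Omega$, and $F\cdot G=1$. Moreover $|\bar\partial G|\le C\mu$, where
$$\mu=1+\sum_{k\ge l}\frac{\mathbf 1_{\Delta(c_k,M\rho_k)}}{\rho_k}+\sum_{k\ge l}\sum_{a\in\Lambda_k}\frac{\mathbf 1_{\Delta(a,3Mr_k)}}{r_k}.$$
For all $b,z\in\mathbb C$ and $R>0$,
$$\frac1R\int_{\Delta(b,3MR)}\frac{dA(\zeta)}{|z-\zeta|}\le C\min\Big(1,\frac R{|z-b|}\Big).$$
So (4.2) gives
$$\int_\Omega\frac{\mu(\zeta)}{|z-\zeta|}\,dA(\zeta)\le C\Big(1+\sum_k\tau_k(z)+\sum_k\sigma_k(z)\Big)\le C.$$

It follows that the functions
$$b_{ij}(z)=\frac1\pi\int_\Omega\frac{G_i(\zeta)\,\bar\partial G_j(\zeta)}{z-\zeta}\,dA(\zeta)$$
are bounded. They satisfy $\bar\partial b_{ij}=G_i\bar\partial G_j$ on $\Omega$. Put
$$H_j=G_j+\sum_i(b_{ji}-b_{ij})F_i.$$
Since $F\cdot G=1$ and $F\cdot\bar\partial G=0$, we get $\bar\partial H_j=0$. By antisymmetry, $F\cdot H=1$. Thus $F$ is unimodular. $\square$

**Proof of Theorem 2.2.** It is enough to treat $N=2$. Indeed, a unimodular tuple on $D$ that is not reducible stays so on $D\times\Delta^{N-2}$, as one sees by restricting to $D\times\{0\}$. We first construct a complex curve $K$ and then take $D$ to be a neighbourhood of it.

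*The curve.* Choose a sequence $m(k)$, $k\ge1$, in which each positive integer occurs infinitely often. Let $V_k$ be a grid in $[-1,1]^{2m(k)}$ of mesh at most $1/k$. A further smallness condition on the mesh is imposed below. Regard the $V_k$ as disjoint graphs whose edges join neighbours. Each of them is bipartite. For every $k$ add one edge joining a corner of $V_k$ to a corner of $V_{k+1}$. This produces a connected graph.

Assign distinct numbers $b_v\in\mathbb C$ to the vertices, so that for $v\in V_k$ the number $b_v$ is within $2^{-k-2}$ of $2^{-k}$ or of $-2^{-k}$, according to the parity of $v$. Then $|b_u-b_v|\ge2^{-k}$ for neighbours $u,v\in V_k$. Assign distinct numbers $a_e\ne0$ to the edges, with $|a_e|<2^{-k}$ whenever $e$ has an endpoint in $V_k$. Both families accumulate only at $0$. Hence
$$W=(\Delta\setminus\{0\})^2\setminus\{(a_e,b_v):\ v\text{ is not an endpoint of }e\}$$
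is open, and
$$K=W\cap\Big(\bigcup_v\Delta\times\{b_v\}\ \cup\ \bigcup_e\{a_e\}\times\Delta\Big)$$
is a connected closed analytic curve in $W$. Its only singularities are the ordinary double points $(a_e,b_v)$, where $v$ is an endpoint of $e$. So a function on $K$ is holomorphic if its restriction to each horizontal and each vertical piece is holomorphic.

The normalization of $K$ is a disjoint union of open Riemann surfaces, so $K$ is Stein [N]. By Siu's theorem [S], a closed Stein subvariety of a complex space has a Stein open neighbourhood. Thus every neighbourhood of $K$ in $W$ contains a Stein one. Fix one such neighbourhood $U$.

*The functions on $K$.* Let $\theta$ be a model function in dimension $m$. Give a vertex $v\in V_k$ the value $\theta(v)$ if $m(k)=m$, and the value $\theta_\infty$ otherwise. Define $\hat\theta\in\mathcal O(K)$ as follows. On the horizontal piece belonging to $v$ it is the constant value given to $v$. On the vertical piece belonging to an edge with endpoints $u,v$, it is the affine function of the second coordinate that takes the values of $u$ and $v$ at $b_u$ and $b_v$.

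On the pieces belonging to the added edges, $\hat\theta=\theta_\infty$. On the piece belonging to an edge $uv$ of $V_k$ with $m(k)=m$,
$$|\hat\theta-\theta(u)|\le2^{k+1}|\theta(v)-\theta(u)|.$$
This bound does not depend on the choice of the $a_e$ and $b_v$. By (3.1), we can therefore take each grid so fine that, for every $m$, on $K$,
$$|\hat\varphi\cdot\hat\alpha+\hat\psi\hat\beta-1|<\tfrac12,\qquad |\hat\theta|<1+\sup|\theta|\ \text{ for each model function $\theta$ in dimension }m. \tag{4.8}$$

*The domain.* List all the functions $m(\hat\theta-\theta_\infty)$ in one sequence, in order of increasing dimension $m$. A compact subset of $K$ meets only finitely many pieces, so this sequence tends to $0$ in $\mathcal O(K)$. The restriction map $\mathcal O(U)\to\mathcal O(K)$ is surjective by Cartan's Theorem B, and hence is an open map of Fréchet spaces. So the sequence lifts to a sequence tending to $0$ in $\mathcal O(U)$.

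We thus obtain holomorphic extensions to $U$, still denoted $\hat\theta$, such that on each compact subset of $U$ we have $|\hat\theta-\theta_\infty|\le1/(10m)$ for all model functions of sufficiently large dimension $m$. These inequalities imply (4.8) for such $m$. Hence, locally in $U$, all but finitely many of the conditions (4.8) hold automatically. The set where all of them hold is therefore an open neighbourhood of $K$.

Choose a Stein neighbourhood of $K$ inside this set, and let $D$ be its component containing $K$. Then $D\subset\Delta^2$ is a pseudoconvex domain. By (4.8), for every $m$ the tuple $(\hat\varphi,\hat\psi)$ is a unimodular $(m+1)$-tuple in $H^\infty(D)$.

*The tuples are not reducible.* Fix $m$ and consider only those $k$ with $m(k)=m$. For $v\in V_k$ choose an edge $e(v)$ of $V_k$ with endpoint $v$, and put $\pi_k(v)=(a_{e(v)},b_v)\in K$. Then $\hat\varphi\circ\pi_k=\varphi$ and $\hat\psi\circ\pi_k=\psi$ on $V_k$, which gives (3.3).

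Let $F\in H^\infty(D)$. Each piece of $K$ is a unit disc with the origin and a sequence tending to the origin removed. By Riemann's removable singularity theorem, the restriction of $F$ to a piece extends holomorphically to the whole disc with the same bound. Let $e$ be the edge joining neighbours $u,v\in V_k$. In the list
$$\pi_k(u),\quad(a_e,b_u),\quad(a_e,b_v),\quad\pi_k(v)$$
any two consecutive points lie on a common piece, and all coordinates have modulus at most $2^{1-k}$. By the Schwarz lemma,
$$|F(\pi_k(u))-F(\pi_k(v))|\le C2^{-k}\sup_D|F|$$
with an absolute constant $C$. This is (3.2).

By Proposition 3.1, $(\hat\varphi,\hat\psi)$ is not reducible. Since $m$ was arbitrary, $\operatorname{sr}H^\infty(D)=\infty$. $\square$

## 5. Consequences and remarks

The domains $\Omega_l$ in the proof of Theorem 2.1(b) are finitely connected and increase to $\Omega$. By [To], the pair $(f,g)$ of Theorem 2.1 is reducible on each of them. The next statement shows that the bounds in that theorem cannot be made independent of the domain. This is so even though $f$, $g$ and a solution of $fa+gb=1$ are bounded uniformly in $l$.

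**COROLLARY 5.1** *If $h_l\in H^\infty(\Omega_l)$ and $f+h_lg$ is invertible in $H^\infty(\Omega_l)$ for each $l$, then*
$$\sup_{\Omega_l}|h_l|+\sup_{\Omega_l}\frac1{|f+h_lg|}\to\infty\quad(l\to\infty).$$

**Proof.** Otherwise Montel's theorem gives a limit $h\in H^\infty(\Omega)$ of a subsequence for which $f+hg$ is bounded away from zero. This contradicts Theorem 2.1. $\square$

Finitely generated projective modules over $H^\infty(\Delta)$ are free (see [BS]). This property also fails in the plane.

**PROPOSITION 5.2** *If $\kappa$ is large enough, there is an idempotent $2\times2$ matrix over $H^\infty(\Omega)$ whose range is not a free module.*

**Proof.** Choose a smooth map of degree one from $\mathbb C\cup\{\infty\}$ to $\mathbb P^1$ that is constant on $\{|x|\ge1\}$. Let $P(x)$ be the orthogonal projection of $\mathbb C^2$ onto the line assigned to $x$. These lines form a bundle over the sphere that has no continuous section without zeros.

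Apply Lemma 4.2 to the entries of $P$. For large $\kappa$ we have $\|TP-P^\sharp\|\le1/8$ on $\Omega$. Then
$$E=\frac1{2\pi i}\int_{|\lambda-1|=1/2}(\lambda-TP)^{-1}\,d\lambda$$
is an idempotent matrix over $H^\infty(\Omega)$, of rank one at every point.

Suppose that its range is free. It then has a single generator $s\in H^\infty(\Omega)^2$. So $Es=s$, and $E=s\,q^{t}$ for some $q\in H^\infty(\Omega)^2$. Taking traces gives $q\cdot s=1$, so $|s|\ge\delta>0$. Let $\tilde s$ be given by Lemma 4.1 with $\varepsilon=\delta/4$.

Let $k$ be large. By (4.6), $E-P^\sharp$ is uniformly small at the points of $\overline{\Delta(c_k,M\rho_k)}$ whose distance from $\Lambda_k$ is at least $d_k/2$. Hence $|P^\sharp\tilde s|\ge\delta/2$ at these points. Every point of the closed disc is within $d_k$ of one of them, and the gradient of $P^\sharp\tilde s$ on the disc is $O(1/\rho_k)$. Since $d_k/\rho_k\to0$, the map
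$$x\mapsto P(x)\,\tilde s(c_k+\rho_kx)$$
has no zero on $\{|x|\le M\}$. It is constant on $\{|x|=M\}$, so it extends to a section without zeros over the sphere. This is a contradiction. $\square$

In the domains of Behrens [B], the holes lie in pairwise disjoint concentric discs, and the ratios of the radii form a convergent series. The holes of $\Omega$ lie in the pairwise disjoint discs $\Delta(a,d_k/2)$. For each $k$ there are $O(4^k)$ of them, with ratio $2^{-k-2}$. So the ratios tend to zero and are $p$-th power summable for every $p>2$. Thus summability of the $p$-th powers with $p>2$ does not guarantee stable rank one.

For a commutative complex Banach algebra with identity whose maximal ideal space has covering dimension $d$, the stable rank is at most $[d/2]+1$ [CL]. Hence, for the domains of Theorem 2.2, the maximal ideal space of $H^\infty(D)$ has infinite covering dimension.

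In the plane we have proved only the lower bound $\operatorname{sr}H^\infty(\Omega)\ge2$. We do not know whether a plane domain can give a value larger than two.

## REFERENCES

[B] M. Behrens: The corona conjecture for a class of infinitely connected domains. Bull. Amer. Math. Soc. 76 (1970) 387–391

[Br] A. Brudnyi: On the Bass stable rank of Stein algebras. Publ. Res. Inst. Math. Sci. 55 (2019) 109–121

[BS] A. Brudnyi, A. Sasane: Sufficient conditions for the projective freeness of Banach algebras. J. Funct. Anal. 257 (2009) 4003–4014

[C] L. Carleson: Interpolations by bounded analytic functions and the corona problem. Ann. Math. 76 (1962) 547–559

[CL] G. Corach, A. R. Larotonda: Stable range in Banach algebras. J. Pure Appl. Algebra 32 (1984) 289–300

[CS] G. Corach, F. D. Suárez: Stable rank in holomorphic function algebras. Illinois J. Math. 29 (1985) 627–639

[F] F. Forelli: Bounded holomorphic functions and projections. Illinois J. Math. 10 (1966) 367–380

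[G] J. Globevnik: Degree and holomorphic extensions. arXiv preprint, June 2006

[H] L. Hörmander: Generators for some rings of analytic functions. Bull. Amer. Math. Soc. 73 (1967) 943–949

[JMW] P. W. Jones, D. Marshall, T. Wolff: Stable rank of the disc algebra. Proc. Amer. Math. Soc. 96 (1986) 603–604

[N] R. Narasimhan: A note on Stein spaces and their normalisations. Ann. Scuola Norm. Sup. Pisa 16 (1962) 327–333

[S] Y.-T. Siu: Every Stein subvariety admits a Stein neighborhood. Invent. Math. 38 (1976) 89–100

[To] V. Tolokonnikov: Stable rank of $H^\infty$ in multiply connected domains. Proc. Amer. Math. Soc. 123 (1995) 3151–3156

[Tr] S. Treil: The stable rank of the algebra $H^\infty$ equals 1. J. Funct. Anal. 109 (1992) 130–154

[Va] L. N. Vaserstein: Stable rank of rings and dimensionality of topological spaces. Funct. Anal. Appl. 5 (1971) 102–110

[Vi] A. G. Vitushkin: The analytic capacity of sets in problems of approximation theory. Russian Math. Surveys 22, no. 6 (1967) 139–200

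[Z] L. Zalcman: Bounded analytic functions on domains of infinite connectivity. Trans. Amer. Math. Soc. 144 (1969) 241–269
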